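\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PT}{\mathcal{PT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title[Canonical and terminal logarithmic stable pairs spaces]{Canonical and Terminal Models of Logarithmic Pandharipande--Thomas Spaces}
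\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic stable pairs spaces of Maulik and Ranganathan depend on a polyhedral choice. Kennedy-Hunt proposed a canonical choice for toric surfaces. We construct canonical proper moduli spaces for simple normal crossings surfaces and threefolds, and for all projective toric surfaces. In the toric case they are irreducible, normal and Cohen--Macaulay of the expected dimension. We then study when the system of all choices has a terminal object. It does for curves on every surface. Once points are added, it does on exactly three polarised toric surfaces, which corrects an assertion of Kennedy-Hunt. A simple normal crossings pair has terminal models for all discrete data if and only if its boundary is smooth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(X,D)$ be a pair of one of the following two kinds, and let $\beta$ be a curve class.
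\begin{enumerate}[(1)]
\item An \textit{snc pair}: $X$ is a smooth projective surface or threefold, and $D=D_1+\dots+D_r$ has simple normal crossings. As in \cite{MR20}, intersections of components are assumed connected.
\item A \textit{toric surface}: $X$ and $\beta$ are determined by a lattice polygon $\Delta$, and $D$ is the toric boundary. Here $X$ may be singular.
\end{enumerate}
A logarithmic stable pair is a stable pair $[\cO\xrightarrow{s}F]$ on an expansion of $X$ which is transverse to the strata. Its discrete data are $\beta$ and $\chi=\chi(F)$. On a surface we record instead the length $n$ of $\mathrm{coker}(s)$.

To build a moduli space, Maulik and Ranganathan choose a cone structure on a space of tropical curves, together with a universal family \cite{MR20}. We call such a choice a \textit{model}. Different models give different stacks. The main theorem of \cite{KH21} aims to remove the choice when $X$ is a toric surface. The resulting space is said to be canonical, and moreover terminal among all models. We show that the first property can be achieved for every pair above, while the second is rare.

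\subsection{Main results}
Our model is built from the distances to the components of $D$. We pass coordinate hyperplanes through the vertices of a tropical curve, and through the crossings of its projections to coordinate planes. We then record the order in which each edge meets this grid.

\begin{theorem}\label{thm:main}
For every pair $(X,D)$ and all discrete data, the grid construction gives a proper logarithmic Deligne--Mumford stack $\PT^\gr$ and a diagram
$$
\begin{tikzcd}
\mathcal{Y} \arrow[d,"\varpi"] \arrow[r] & X\\
\PT^\gr \arrow[r,"\mathrm{ev}"'] & \prod_{i}\Hilb^\gr_{\beta\cdot D_i}(D_i).
\end{tikzcd}
$$
The morphism $\varpi$ is flat and logarithmically smooth with reduced fibres, and $\mathcal Y$ carries a universal transverse stable pair. The factors of the target of $\mathrm{ev}$ are logarithmic Hilbert schemes of points. The construction involves no choices, so the diagram is functorial for isomorphisms of pairs. The grid model is terminal among the aligned models of Definition~\ref{def:aligned}.
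\end{theorem}

For snc pairs we deduce properness from the theorem of Maulik and Ranganathan. For toric surfaces we prove it directly, along with more precise information.

\begin{theorem}\label{thm:toric}
Let $X$ be a toric surface, and let $\Delta$ have $k+1$ lattice points. In every model, the stable pairs space is proper, irreducible, normal and Cohen--Macaulay of dimension $k+n$. Its map to the stack of expansions is flat with local complete intersection fibres.
\end{theorem}

The proof shows that the tautological section used in \cite{KH21} to cut out this space is regular. The associated virtual class is therefore the fundamental class.

\subsection{Terminal models}
A model is \textit{terminal} if its stable pairs space receives compatible morphisms from those of all other models; see Definition~\ref{def:terminal}. On a surface, we say that $\beta$ \textit{admits a merger} if two edges of a tropical curve of class $\beta$ can be made to coincide by varying edge lengths; see Definition~\ref{def:merger}.

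\begin{theorem}\label{thm:terminal}\hfill
\begin{enumerate}[(1)]
\item On every surface, a terminal model exists when $n=0$.
\item On every surface, and for $n\geq2$, a terminal model exists if and only if $\beta$ admits no merger.
\item On a toric surface, and for $n\geq1$, a terminal model exists if and only if $\Delta$ is lattice equivalent to the unit triangle, the unit square, or $\conv\{(1,0),(0,1),(-1,-1)\}$.
\item An snc pair has terminal models for all discrete data if and only if $D$ is smooth.
\end{enumerate}
\end{theorem}

For $n\geq2$ the failure persists even if one gives up the universal expansion.

\begin{theorem}\label{thm:coarse}
Let $\Delta$ be a polygon other than the three above, and let $n\geq2$. Suppose a separated algebraic space $M$ of finite type receives compatible morphisms from all models. Then two stable pairs whose tropical curves have different numbers of vertices have the same image in $M$. The same holds for suitable discrete data on every snc pair with singular boundary.
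\end{theorem}

Thus in these cases the stable pairs, each taken on its smallest expansion, have no separated coarse moduli space. The following picture motivates the proof. Take the lines $y=1$ and $y=b$ in $\PP^1\times\PP^1$, with one point on each, and let both points approach $x=0$. For $b\ne0$ the ratio of their $x$ coordinates is a modulus in $\PP^1$. At $b=0$ the lines lie in different components of an expansion, the points can be rescaled independently, and the modulus disappears. A morphism cannot contract one fibre of $\mathbb A^1\times\PP^1\to\mathbb A^1$ without contracting its neighbours.

\subsection{Conventions}
We work over $\CC$. The relative interior of a cone $\sigma$ is $\sigma^\circ$, and its affine toric variety is $U_\sigma$. The Artin fan of a cone space $T$ is $\A_T$; see \cite{CCUW}. On a surface, the symbol $\beta$ also records the holomorphic Euler characteristic of the support curve.

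\subsection{Relation to other work}
The language of $1$-complexes, tubes and stability is due to Maulik and Ranganathan \cite{MR20}, who generalise the theory of Li and Wu for smooth $D$ \cite{LW}. The polyhedral choice remains in their later work \cite{MR23}, \cite[Section 1.2]{MR26}. It also remains in the theory of logarithmic Quot spaces \cite{KH23,KHR}, where it is traced to the non-convexity of tropical moduli spaces. Grids were used by Mok for configurations of points \cite{Mok}. For curves one must also control edges which cross or coincide in a limit.

The closest work is \cite{KH21}. For a toric surface and $n=0$, the terminal model is the logarithmic linear system constructed there, which is a toric stack. That paper asserts terminality for all $n$, and its Section 0.6 announces the same for every snc surface. Theorem~\ref{thm:terminal} proves the announcement for $n=0$ and disproves both statements for $n\geq1$. For $n\geq2$ the difficulty lies in Step 3 of \cite[Section 4.1]{KH21}, which subdivides along the locus where two marked points coincide. If the points lie on different edges, this locus can cut a face of a cone without meeting the interior, and then no coarsest subdivision exists. For $n=1$ the obstruction is to a flat universal expansion.

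The description of stable pairs by tautological sections comes from \cite{PT,KT} and, in the logarithmic setting, from \cite{KH21}. The dimension count in Theorem~\ref{thm:toric} follows the classical one in \cite{AIK}.

\subsection{Future directions and generalisations}
Sections~\ref{sec:grid} and~\ref{sec:spaces} apply equally to ideal sheaves, and give canonical logarithmic Donaldson--Thomas spaces. They also apply in any dimension, except that we quote Theorem~\ref{thm:MR} only for threefolds. We do not have a criterion for terminality when $n=1$ and the surface is not toric.

\section{Tropical curves and the grid model}\label{sec:grid}

Let $\Sigma$ be the cone complex of $(X,D)$, with rays $\rho_1,\dots,\rho_r$. Let $x_i$ be the function which is linear on cones, equals $1$ on the primitive generator of $\rho_i$, and vanishes on the other rays. These functions embed $\Sigma$ as a rational fan in $\RR^r$. Integrality always refers to the original lattices of $\Sigma$. This section uses only that $\Sigma$ is a rational fan in $\RR^r$.

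\subsection{Families of $1$-complexes}
A \textit{$1$-complex} $G$ is a finite graph embedded in $\Sigma$. Each edge is a segment or ray of rational direction contained in one cone, and the rays are parallel to rays of $\Sigma$. The \textit{type} of $G$ records the abstract graph, the directions of the edges, and the smallest cone containing each cell. A vertex is \textit{removable} if it is bivalent and its two edges form a segment or ray within one cone.

Let $\Def(G)$ be the vector space of maps $g\colon V(G)\to\RR^r$ which send each vertex into the span of its cone, and for which $g(w)-g(v)$ is a multiple of $w-v$ for every edge $[v,w]$. Points near the identity give $1$-complexes of the same type. Suppose more generally that $g$ keeps each vertex in its closed cone and reverses no edge. Each edge $e$ then has an image $g(e)$, which is parallel to $e$ or is a point. We write $g_*G$ for the $1$-complex supported on the images of the cells. Its vertices are the points $g(v)$ and the points where two non-parallel images $g(e)$ meet.

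\begin{definition}
A \textit{family} over a cone $\sigma$ is a finite fan $\Upsilon$ in $\RR^r\times\sigma$ with the following properties. Each cone lies in $\tau\times\sigma$ for some $\tau\in\Sigma$ and maps onto a face of $\sigma$. The fibres $\Upsilon_t$ are $1$-complexes, with integral vertices when $t$ is integral. Over the interior of a face the type is then constant, and the vertices are linear in $t$.

A \textit{marked family} also specifies, over each face, some removable vertices called \textit{tube vertices}. Erasing them from $\Upsilon_t$ gives a $1$-complex $G(t)$. If $t$ is interior to a face containing $t_0$, we require $G(t_0)=g_*G(t)$, where $g$ moves each vertex to its position at $t_0$. A marked family over a cone space $T$ is a compatible collection of these, and is also denoted $T$.

A \textit{refinement} $T'\to T$ is a morphism of cone spaces which preserves $G(t)$, and for which $\Upsilon'$ subdivides the pullback of $\Upsilon$. It need not be surjective.
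\end{definition}

\subsection{The grid of a $1$-complex}
Write $\pi_{ij}=(x_i,x_j)$ for $i\neq j$. An \textit{$(i,j)$-crossing} is a pair of points $p\in e$ and $p'\in f$ on closed edges, such that $\pi_{ij}(p)=\pi_{ij}(p')$ and the directions of $e$ and $f$ have independent images under $\pi_{ij}$. The set of \textit{$i$-levels} is
$$L_i(G)=\{0\}\cup x_i(V(G))\cup\{x_i(p)\mid (p,p')\text{ is an $(i,j)$-crossing for some }j\}.$$
Let $e$ be an edge with initial vertex $u$ and direction $d$. An \textit{event} on $e$ is a pair $\epsilon=(i,a)$ with $d_i\neq0$ and $a\in L_i(G)\cap x_i(e)$. It occurs at the point $u+\theta(\epsilon)d$, where $\theta(\epsilon)=(a-x_i(u))/d_i$. Let $G^\sharp$ be obtained from $G$ by making all these points vertices.

\begin{construction}
For functions $g=(g_i\colon L_i(G)\to\RR)_i$, a vertex $v$ of $G$ and an event $\epsilon=(i,a)$ on $e$, put
$$g(v)=\big(g_i(x_i(v))\big)_i,\qquad \theta^g(\epsilon)=\frac{g_i(a)-g_i(x_i(u))}{d_i}.$$
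Let $\sigma_G$ be the set of $g$ satisfying the following conditions.
\begin{enumerate}
\item[(G1)] Each $g_i$ is weakly increasing, and $g_i(0)=0$.
\item[(G2)] For each vertex $v$ of $G$, the point $g(v)$ lies in the smallest cone of $\Sigma$ containing $v$.
\item[(G3)] For events on the same edge, $\theta(\epsilon)\leq\theta(\epsilon')$ implies $\theta^g(\epsilon)\leq\theta^g(\epsilon')$.
\end{enumerate}
This is a strictly convex rational polyhedral cone, and the identity lies in its relative interior. For $g\in\sigma_G$ and an event $\epsilon$ occurring at $p$, put $g(p)=g(u)+\theta^g(\epsilon)d$. By (G3) this depends only on $p$, and it agrees with the earlier formula at the ends of $e$. In particular $g_*G$ is defined.
\end{construction}

For $g\in\sigma_G$, a vertex $p$ of $G^\sharp$ and $b\in L_j(G)$, we have
\begin{equation}\label{eq:order}
x_j(p)\leq b\ \Rightarrow\ x_j(g(p))\leq g_j(b),\qquad x_j(p)\geq b\ \Rightarrow\ x_j(g(p))\geq g_j(b).
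\end{equation}
This is (G1) if $p$ is a vertex of $G$, or if $x_j$ is constant on the edge $e$ containing $p$. Otherwise it is (G3) when $b\in x_j(e)$. If $b\notin x_j(e)$, first compare $p$ with the end of $e$ nearest to the level $b$, and then use (G1).

The next lemma is the reason for including crossings among the levels. New vertices can appear in $g_*G$, but new levels cannot.

\begin{lemma}\label{lem:levels}
Let $g\in\sigma_G$ and $G'=g_*G$. Then $L_i(G')=g_i(L_i(G))$. For every edge $e$ of $G$, the vertices of $G'^\sharp$ on $g(e)$ are the images of the vertices of $G^\sharp$ on $e$.
\end{lemma}

\begin{proof}
Suppose the directions of $e$ and $f$ have independent images under $\pi_{ij}$, and that $q\in g(e)$ and $q'\in g(f)$ satisfy $\pi_{ij}(q)=\pi_{ij}(q')$. We claim that $x_i(q)\in g_i(L_i(G))$. This is clear unless $x_i(q)$ is interior to $I'=x_i(g(e))\cap x_i(g(f))$, so assume that it is. By (G1), $I=x_i(e)\cap x_i(f)$ is then an interval of positive length, and $g_i$ takes its finite ends to those of $I'$.

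Over $I$, the projections of $e$ and $f$ are graphs of affine functions. Let $\delta$ be their difference, and define $\delta'$ over $I'$ in the same way. These two functions have the same nonzero slope. Over a finite end $a$ of $I$, one of the two points is a vertex of $G$ and the other is a vertex of $G^\sharp$. By \eqref{eq:order}, if $\delta'(g_i(a))$ is nonzero then $\delta(a)$ has the same strict sign. At an infinite end the slope determines the sign. Since $\delta'$ changes sign, so does $\delta$. Hence $e$ and $f$ have an $(i,j)$-crossing $(p,p')$. Both $x_i(p)$ and $x_j(p)$ are levels, so \eqref{eq:order} gives
\begin{equation}\label{eq:cross}
\pi_{ij}(g(p))=\big(g_i(x_i(p)),g_j(x_j(p))\big)=\pi_{ij}(g(p')).
\end{equation}
The projected lines meet only once, so $x_i(q)=g_i(x_i(p))$. This proves the claim.

The claim accounts for the levels of crossings of $G'$. Now let $q$ be a point where non-parallel images $g(e)$ and $g(f)$ meet. If $x_i$ is constant on $e$, then $x_i(q)\in g_i(L_i(G))$ directly. Otherwise the two directions have independent images under some $\pi_{ij}$, and the claim applies. Thus $L_i(G')\subset g_i(L_i(G))$.

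Conversely, the image of a level of a vertex is a level of a vertex. For a crossing $(p,p')$ of $G$, equation \eqref{eq:cross} shows that $(g(p),g(p'))$ is a crossing of $G'$, unless one of the edges is contracted to a vertex. Either way $g_i(x_i(p))\in L_i(G')$.

Finally, suppose $g(e)$ is not a point. A point $q\in g(e)$ is a vertex of $G'^\sharp$ exactly when $x_i(q)=g_i(a)$ for some $i$ with $d_i\ne0$ and some $a\in L_i(G)$. By (G1) we may take $a\in x_i(e)$. Then $q$ is the image of the point where $(i,a)$ occurs.
\end{proof}

\begin{lemma}\label{lem:faces}
With the same notation, $g'\mapsto g'\circ g$ identifies $\sigma_{G'}$ with the smallest face of $\sigma_G$ containing $g$. This is compatible with the maps on vertices of $G^\sharp$, and $(g'\circ g)_*G=g'_*G'$. If $g\in\sigma_G^\circ$, then $g$ gives isomorphisms $G\to G'$ and $G^\sharp\to G'^\sharp$.
\end{lemma}

\begin{proof}
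The face consists of those $h\in\sigma_G$ for which every inequality tight at $g$ remains tight. By Lemma~\ref{lem:levels}, for (G1) this says that $h=g'\circ g$ for a unique $g'$ satisfying (G1).

For (G3) it says that $g'$ weakly preserves the order of the events along each $g(e)$. Each nondegenerate $g(e)$ is a union of consecutive edges of $G'$, and every edge of $G'$ lies in some $g(e)$. So this is equivalent to (G3) for $g'$. It also gives $h(p)=g'(g(p))$ for vertices $p$ of $G^\sharp$.

For (G2) it says that $g'$ satisfies (G2) at the vertices $g(v)$. Any other vertex $q$ of $G'$ is interior to some $g(e)$. The smallest cone containing $q$ then contains $g(e)$, hence $h(e)$, and hence $g'(q)$. So (G2) holds at $q$ as well.

The complexes $h_*G$ and $g'_*G'$ have the same support. If non-parallel $g(e)$ and $g(f)$ meet at $q$, then $g'(q)\in h(e)\cap h(f)$ is a vertex of $h_*G$. So they have the same vertices. If $g$ is interior, then the face contains the identity, and some $g'$ is inverse to $g$.
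\end{proof}

\subsection{The grid model}

\begin{definition}\label{def:aligned}
A marked family is \textit{aligned} if the following holds over each cone $\sigma$ and for each $i$. The $i$-levels of $G(t)$, for $t\in\sigma^\circ$, are given by linear functions $\lambda_1(t)<\dots<\lambda_l(t)$, and each cone of $\Upsilon$ lies on one side of each hyperplane $x_i=\lambda_m$.
\end{definition}

\begin{proposition}\label{prop:grid}
The cones $\sigma_G$ form a cone space $T^\gr$, which carries a marked family with fibres $G^\sharp$. The map $t\mapsto G(t)$ is a bijection onto the set of all $1$-complexes, and each type occurs on finitely many cones. A marked family refines $T^\gr$ if and only if it is aligned.
\end{proposition}

\begin{proof}
Declare $G\sim g_*G$ for $g\in\sigma_G^\circ$. This is an equivalence relation by Lemma~\ref{lem:faces}. The element $g$ is unique, because $g_i$ is the increasing bijection $L_i(G)\to L_i(g_*G)$. So each class is identified with $\sigma_G^\circ$, and Lemma~\ref{lem:faces} provides the face maps.

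Call $g$ integral if it sends every vertex of $G^\sharp$ to an integral point. This defines a lattice, since each nonzero level is a coordinate of such a vertex. The lattices are compatible with faces by Lemma~\ref{lem:levels}.

For each cell $c$ of $G^\sharp$ consider the cone $\{(x,g)\mid g\in\sigma_G,\ x\in g(c)\}$. Its faces are the restrictions, to faces of $\sigma_G$, of the cones for $c$ and its ends. By Lemmas~\ref{lem:levels} and~\ref{lem:faces}, these are the cones for the cells of the complexes $(g_*G)^\sharp$. Distinct such cones have disjoint relative interiors, so they form a fan. We declare the vertices of $G^\sharp$ which are not vertices of $G$ to be tube vertices.

The type bounds the number of crossings. The class of $G$ is determined by its type, its crossings, and the orders of its levels and events. This gives finiteness.

A refinement of $T^\gr$ is aligned by construction. In an aligned family over $\sigma$, each event occurs at the same vertex of $\Upsilon_t$ for all $t\in\sigma^\circ$. The order of the events is therefore constant, and the functions $\lambda_m$ define a linear map $\sigma\to\sigma_G$. It is integral and a refinement, because $\Upsilon_t$ subdivides $G(t)^\sharp$.
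\end{proof}

\subsection{Changing coordinates}
For $y\in\mathrm{GL}_r(\mathbb Q)$, let $T^y$ be the result of the same construction in the coordinates $y_1,\dots,y_r$. We use these models to move walls away from a given $1$-complex.

\begin{lemma}\label{lem:moving}
Let $G$ have rational vertices. For some $y$, the cone $\sigma^y_G$ of $T^y$ contains a neighbourhood of the identity in $\Def(G)$.
\end{lemma}

\begin{proof}
We may assume $r\geq2$. First let $y$ have algebraically independent real entries, so that an algebraic relation which holds at $y$ holds identically. Write $\pi_{ij}=(y_i,y_j)$ and $V^+=V(G)\cup\{0\}$. We prove three statements.

(a) \textit{No $y_i$ is constant on an edge, and $\pi_{ij}$ keeps non-parallel edges non-parallel. A fibre of $\pi_{ij}$ on $G\cup\{0\}$ with more than one point consists of two interior points of skew edges.}

The first sentence is clear. Killing a given nonzero vector imposes two conditions on $\pi_{ij}$. The directions joining a point to an edge, joining two coplanar edges, or meeting three pairwise skew edges vary in at most one parameter. Killing a plane imposes four conditions, while triples of points vary in three parameters. This proves (a).

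Each $i$-level thus has a \textit{source}, which is a point of $V^+$ or a double point of some $\pi_{ij}$. Parametrise the two skew lines at a double point by $y_i=s$. Their difference is $a+sb$ with $a$ and $b$ independent, and the level is $-y_j(a)/y_j(b)$. So the level varies with $y_j$. The two preimages of the double point vary with both $y_i$ and $y_j$, but depend only on their span.

(b) \textit{Distinct sources give distinct $i$-levels.}

This is clear for two points of $V^+$. If just one source is a double point of $\pi_{ij}$, vary $y_j$. If both are, replace $y_i$ by $y_i+sy_j$. The preimages do not move, so equality of the levels forces equality of the double points.

(c) \textit{If an interior point $q$ of an edge lies on an $i$-level and a $k$-level, with $i\neq k$, then the source of both is the double point $\pi_{ik}(q)$.}

Either level expresses $q$ as a rational function of $y$. If the source of the $i$-level is in $V^+$, then $q$ depends on $y_i$ alone. It is not constant, since $q\notin V^+$. If the source is a double point of $\pi_{ij}$, then $q$ depends only on $y_i$ and $y_j$, and it varies with $y_j$. It also varies with $y_i$. Otherwise the substitution $y_i+sy_j$ would show that $q$ is a preimage of the double point, and these do vary with $y_i$.

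The same applies to the $k$-level. The two sets of variables must agree, so both sources are double points of $\pi_{ik}$. Replacing $y_i$ by $y_i+sy_k$ fixes the $k$-level, hence fixes $q$, and it fixes the preimages of the first source. So the first source is $\pi_{ik}(q)$. By symmetry so is the second.

Statements (a)--(c) persist under small changes of $y$, so we may take $y$ rational. Under a small deformation of $G$ the sources persist by (a), and their order persists by (b). By (c), simultaneous events occur only at vertices and at crossings, and these coincidences persist too. So the deformation lies in $\sigma^y_G$.
\end{proof}

\section{Stable pairs spaces}\label{sec:spaces}

We recall how a marked family gives a moduli stack, following \cite{MR20}. We then compare the stacks given by different families.

\subsection{Expansions and stability}
A family over $\sigma$ defines the \textit{expansion}
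$$Y_\sigma=(X\times U_\sigma)\times_{\A_\Sigma\times\A_\sigma}\A_\Upsilon\longrightarrow U_\sigma.$$
This morphism is flat and logarithmically smooth with reduced fibres, and its formation commutes with change of base cone \cite{Mol,MR20}. We call the fibre over the torus fixed point the \textit{central fibre}. It has a component for each vertex of $\Upsilon_t$, $t\in\sigma^\circ$, and a double or boundary divisor $E$ for each edge. It has no deeper strata.

A stable pair $[\cO\xrightarrow{s}F]$ with proper support on a fibre is \textit{transverse} if the support meets every stratum, the cokernel avoids every $E$, and $\mathrm{Tor}_1(F,\cO_E)=0$ for every $E$. The component of a removable vertex is a $\PP^1$-bundle. The pair is a \textit{tube} there if its restriction is pulled back from the base of this bundle. A transverse pair is \textit{admissible} if it is a tube exactly at the tube vertices. This is the stability condition of \cite[Section 4]{MR20}, and it is open. For singular toric surfaces we check openness in Proposition~\ref{prop:chart}.

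Fix discrete data. For a marked family $T$, admissible pairs form an algebraic stack $\PT_T$, which is representable over $\A_T$. We give it the logarithmic structure pulled back from $\A_T$.

\begin{lemma}\label{lem:basechange}
For a refinement $T'\to T$, pullback of pairs gives $\PT_{T'}\cong\PT_T\times_{\A_T}\A_{T'}$.
\end{lemma}

\begin{proof}
Over a scheme $B\to\A_{T'}$ we have a proper morphism $\pi\colon Y'\to Y$ of flat expansions, which contracts some tube components. On a fibre, transversality makes $F_b$ flat over the node or line normal to $E$. Locally $\pi_b$ is pulled back from a contraction of a chain of rational curves onto this node or line. Flat base change gives $L\pi_b^*F_b=\pi_b^*F_b$ and $R\pi_{b*}\pi_b^*F_b=F_b$.

The first equality shows that the pullback of a flat family is flat. An admissible family $F'$ on $Y'$ is fibrewise a pullback. By the second equality and base change, $\pi_*F'$ is flat and its formation commutes with restriction to fibres. The maps $F\to\pi_*\pi^*F$ and $\pi^*\pi_*F'\to F'$ are isomorphisms on fibres, and hence isomorphisms. Sections and admissibility correspond under this equivalence.
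\end{proof}

\subsection{Models}
Let $\cS$ be the set of $1$-complexes $G(t)$, where $t\in\sigma^\circ$ in some marked family whose central fibre over $\sigma$ carries an admissible pair. We write $\cS(\beta,n)$ when the discrete data vary. The choice of family does not matter. Indeed, if $G(t)=G'(t')$ then we may move $t$ and $t'$ to rational points with the same property. We then restrict to their rays, superimpose the tube vertices, and apply Lemma~\ref{lem:basechange}.

\begin{definition}
A \textit{model} is a marked family over a finite cone space, for which $t\mapsto G(t)$ is injective with image containing $\cS$.
\end{definition}

We always keep only the cones whose interiors lie in $\cS$, together with their faces. This does not change $\PT_T$. In this language we use the following result.

\begin{theorem}[Maulik--Ranganathan]\label{thm:MR}
For an snc threefold and any discrete data, there is a model $T$ for which $\PT_T$ is a proper Deligne--Mumford stack.
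\end{theorem}

See \cite[Theorem A]{MR20} and the remark on stable pairs in Section 4 of that paper, and also \cite[Section 1.2]{MR26}. The statement for an snc surface follows, because pairs supported on $X\times\{0\}$ form a closed substack of the pairs on $(X\times\PP^1,D\times\PP^1)$.

\begin{lemma}\label{lem:transfer}
If $\PT_{T_1}$ is a proper Deligne--Mumford stack for one model $T_1$, the same holds for every model $T_2$.
\end{lemma}

\begin{proof}
Partition the common image of $T_1$ and $T_2$ by the following data: the cones $\sigma_1$ and $\sigma_2$ whose interiors contain $G$, the resulting identification of their types, and the order along each edge of the tube vertices of both families. Each part is the interior of a rational cone in $\sigma_1\times\sigma_2$. This cone is defined by equating corresponding vertices and comparing the positions of tube vertices.

In each family cells degenerate to cells, so every vertex on the limit of an edge is the limit of a vertex on that edge. On a face, the defining conditions therefore become the same conditions for the limit. Hence the cones form a finite cone space $T$, and superimposing the two families gives a marked family over $T$. We use the lattice on which both maps $T\to T_i$ are integral.

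Each $T\to T_i$ is a subdivision together with a finite index change of lattice. By Lemma~\ref{lem:basechange}, $\PT_T\to\PT_{T_i}$ is proper and surjective. So $\PT_T$ is proper. It follows that $\PT_{T_2}$ is of finite type and universally closed, with universally closed diagonal. This diagonal is separated with affine fibres, as is that of $\A_{T_2}$. It is therefore finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
For an snc pair, Theorem~\ref{thm:MR} shows that $\cS$ contains finitely many types. By Proposition~\ref{prop:grid}, $T^\gr$ and every $T^y$ are models. Set $\PT^\gr=\PT_{T^\gr}$, which is proper by Lemma~\ref{lem:transfer}. For toric surfaces, finiteness and properness are proved in Section~\ref{sec:toric}. The universal property follows from Proposition~\ref{prop:grid} and Lemma~\ref{lem:basechange}. Isomorphisms of pairs permute the $x_i$, and the construction is symmetric in them.

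It remains to construct $\mathrm{ev}$. The cone complex of $D_i$ is the star of $\rho_i$, with coordinates $x_j$ for $j\ne i$. Applying Proposition~\ref{prop:grid} to complexes without edges gives a stack of expansions of $D_i$. Let $\Hilb^\gr_l(D_i)$ parametrise the length $l$ subschemes of these expansions which meet every component.

The unbounded edges of $G$ in direction $\rho_i$ project to a finite subset $\partial_iG$ of the star. Since $L_j(\partial_iG)\subset L_j(G)$, restriction gives an integral linear map $\sigma_G\to\sigma_{\partial_iG}$, and $\partial_i(g_*G)=g_*(\partial_iG)$. Modulo $\rho_i$, the cones of these unbounded edges are the cones of the points of $\partial_iG$. So the $i$th boundary divisor of $\mathcal Y$ is pulled back from the universal expansion of $D_i$. By transversality, the universal pair restricts there to a flat family of subschemes of length $\beta\cdot D_i$ meeting every component. This defines $\mathrm{ev}$.
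\end{proof}

\section{Curves on surfaces}\label{sec:surfaces}

On a surface, tropical curves are corner loci of concave functions. This gives larger cones than those of the grid model. They are analogues of the cones of the secondary fan \cite{GKZ}.

\subsection{Polyhedral complexes}
Assume $\dim\Sigma\leq2$. Call $G$ \textit{polyhedral} if each two dimensional cone $\tau$ carries a concave piecewise linear function with the following properties. Its corner locus in $\tau^\circ$ is $G\cap\tau^\circ$. The vertices of its domains of linearity are the origin and the vertices of $G$ in $\tau$.

Let $C_G\subset\Def(G)$ be the cone of maps which keep each vertex in its closed cone, reverse no edge, and weakly preserve the order of the vertices on each ray of $\Sigma$. Its integral points are those with integral vertices.

\begin{lemma}\label{lem:pol}
The cones $C_G$ form a cone space $T^\pol$, whose points are in bijection with polyhedral complexes. It carries a marked family with fibres $g_*G$ and no tube vertices.
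\end{lemma}

\begin{proof}
Fix $\tau$, and let $m_P$ be the slope of the concave function on a domain $P$. Define linear functions $c_P$ on $C_G$ by
$$c_P(g)-c_{P'}(g)=\langle m_{P'}-m_P,g(v)\rangle,$$
whenever $v$ is an end of an edge shared by $P$ and $P'$. The right side is the same at both ends, and it sums to zero around an interior vertex. So the $c_P$ exist, uniquely up to a common summand. Put $\Phi(x,g)=\min_P(\langle m_P,x\rangle+c_P(g))$.

For a domain $Q$ and a vertex $v$ of $P$, set
$$\delta_Q(v,g)=\langle m_Q-m_P,g(v)\rangle+c_Q(g)-c_P(g),$$
where $g(0)=0$. This does not depend on $P$. At the identity, it is the value at $v$ of a nonnegative convex function with zero set $Q$. So $v$ is joined to a vertex of $Q$ by bounded edges of the subdivision along which this function decreases. For any $g$, the change of $\delta_Q$ along an edge is a fixed multiple of the length of its image. Hence $\delta_Q(v,g)\geq0$ on $C_G$.

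Let $g(P)$ be the convex hull of the images of the vertices of $P$, plus the recession cone of $P$. We have shown that the term $P$ attains the minimum $\Phi$ on $g(P)$. For $g\in C_G^\circ$ it does so nowhere else, because each side of $g(P)$ lies on $\partial\tau$ or on a line where $P$ ties with its neighbour. Taking closures, the cones $\{(x,g)\mid x\in g(P)\}$ are the domains of linearity of $\Phi$ on $\tau\times C_G$. They therefore form a fan. These fans agree over the rays of $\Sigma$, where they are determined by the ordered vertices.

The cones of the cells of $G$ generate a subfan, which is a family. Its fibre $g_*G$ is polyhedral, by means of $\Phi(\cdot,g)$. The type of a family is constant on the interior of a face, so the smallest face containing $g$ maps to $C_{g_*G}$. The inverse is $g'\mapsto g'\circ g$. Finally, an interior $g$ with $g_*G=G$ is the identity. Indeed it fixes the origin and all directions, and the $1$-skeleton of the subdivision is connected.
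\end{proof}

\begin{lemma}\label{lem:surface}
On a surface, every element of $\cS(\beta,0)$ is polyhedral. Every element of $\cS(\beta,n)$ is obtained from an element of $\cS(\beta,0)$ by inserting removable vertices.
\end{lemma}

\begin{proof}
The second statement follows by taking the support curve and contracting the components where it is a tube. For the first, let $C$ be a transverse curve with no tubes. Weight each edge by the length of $C\cap E$.

A vertex in $\tau^\circ$ corresponds to a toric surface. The weighted edges at this vertex are normal to the Newton polygon of $C$, so they are balanced. Thus $G\cap\tau^\circ$ is the corner locus of a concave function. The Newton polygon is not a segment, since $C$ is not a tube. So the vertex is a vertex of the subdivision.

Now let $v\ne0$ be a vertex on a ray $\rho_i$ of $\tau$. Its component partially compactifies a $\CC^\star$-bundle over the interior of $D_i$. If the curve there were supported on fibres, then $v$ would be removable and $C$ would be a tube. So the curve surjects onto $D_i$. It therefore meets a divisor lying over the point of $X$ corresponding to $\tau$. Hence $v$ has an edge entering $\tau^\circ$, and $v$ is a vertex of the subdivision.
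\end{proof}

\subsection{Toric surfaces}\label{sec:toric}
Let $X$ be toric, with cocharacter lattice $N$, and regard $1$-complexes as subsets of $N_\RR$. The weights in Lemma~\ref{lem:surface} are now balanced at every vertex. They make $G$ a tropical curve of degree $\Delta$, dual to a lattice subdivision of $\Delta$. At most $n$ of its vertices are removable. So $\cS$ contains finitely many types, and $T^\gr$ and $T^y$ are models.

\begin{construction}\label{cons:curve}
Consider a family over $\sigma$, with weights making its fibres tropical curves of degree $\Delta$. Each cell $c$ over $\sigma^\circ$ is dual to a polygon or segment $\Delta_c$. The fibre $\Upsilon_t$ is the corner locus of
$$\Phi(x,t)=\min_{m}\big(\langle m,x\rangle+c_m(t)\big),$$
where $m$ runs over the lattice points of $\Delta$. We normalise $c_{m_0}=0$ for one vertex $m_0$ of $\Delta$, and take $c_m=\Phi(v,t)-\langle m,v\rangle$ for any vertex $v$ with $m\in\Delta_v$. The $c_m$ are integral linear functions, since the vertices are. Let $\xi^{c_m}$ be the corresponding characters of the torus of $U_\sigma$.

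Let $W\subset\PP^k$ be the open set where $a_m\ne0$ for every vertex $m$ of every $\Delta_c$. Define $Z\subset Y_\sigma\times W$ as the closure of
$$\sum_m a_m\xi^{c_m}z^m=0.$$
The function $\Phi$ is linear on each cone of $\Upsilon$. Dividing by the corresponding monomial gives a local equation for $Z$. On the stratum of $c$ it restricts to $\sum_{m\in\Delta_c}a_mz^m$, up to a unit. So $Z$ is a flat family of transverse curves over $U_\sigma\times W$.

The family is proper. Indeed, the domains of linearity of $\Phi$ define a toric variety proper over $U_\sigma$. There the equation has no zeros on orbits outside the corner locus, and $\Upsilon$ subdivides the corner locus. We write $Z^\circ$ for the complement in $Z$ of the divisors $E$.
\end{construction}

Stable pairs on a smooth surface are equivalent to pairs $Q\subset C$, where $C$ is an effective divisor and $Q$ is a subscheme of length $n$. This equivalence is local on the surface and holds in families \cite[Propositions B.5 and B.8]{PT}. It applies to transverse pairs, whose cokernels avoid the divisors $E$.

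\begin{proposition}\label{prop:chart}
Admissible pairs form an open subset of $\Hilb^n(Z^\circ/U_\sigma\times W)$. As the weights vary, these subsets give \'etale charts for $\PT_T\times_{\A_T}U_\sigma$ at all points of the central fibre.
\end{proposition}

\begin{proof}
Let $C$ be a transverse curve on the central fibre, or a deformation of one over a local Artin ring. Each component of the fibre is open in a complete toric surface, on which $H^1(\cO)=0$. So on the component of $v$, the curve is defined by a polynomial $f_v$ with Newton polygon $\Delta_v$, unique up to a scalar. Adjacent polynomials agree up to a scalar on their common side.

Around an interior vertex $m$ of the subdivision of $\Delta$, these scalars multiply to one, because the coefficient of $z^m$ is a unit. As $\Delta$ is simply connected, the $f_v$ glue to a unique point of $W$. The map from $U_\sigma\times W$ to the relative Hilbert scheme of curves is therefore \'etale on central fibres. Its source is flat over $U_\sigma$, so it is \'etale along the central fibre.

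A pair $Q\subset C$ is a tube at a removable vertex exactly when $Q$ misses that component. So it is admissible exactly when the vertices of $G(t)$ are the non-removable vertices and those carrying $Q$. Limits of non-removable vertices are non-removable, by Lemmas~\ref{lem:pol} and~\ref{lem:surface}. Under generisation, the vertices carrying $Q$ are replaced by their limits. Thus admissibility is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Put $B=U_\sigma\times W$ and $H=\Hilb^n(Z^\circ/B)$. Consider the relative Hilbert scheme of points of the expansion, away from the divisors $E$. It is smooth of relative dimension $2n$ over $B$. Inside it, $H$ is the zero scheme of a section of a tautological bundle of rank $n$.

Length $l$ subschemes of a smooth surface supported at a fixed point form a variety of dimension $l-1$ \cite{Bri}. Hence $\Hilb^n(C)$ has dimension at most $n$ for every curve $C$ on a smooth surface, reduced or not. It follows that the section is regular, and that $H\to B$ is flat with local complete intersection fibres. Toric varieties are Cohen--Macaulay, so $H$ is too, and $\PT_T$ has dimension $k+n$. By flatness, the locus $V$ of smooth curves in $X$ with $n$ distinct points in the torus is dense in $\PT_T$. The general such curve is irreducible, so $V$ is irreducible.

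For normality it remains to prove regularity in codimension one. The generic fibre of $H\to B$ is smooth. If $C$ is reduced, the dimension count shows that $\Hilb^n(C)$ is generically smooth. Since $B$ is normal, it suffices to show that the curves are reduced over each codimension one point of $B$. Over the generic point of a boundary divisor this is Bertini's theorem on each component. Over the torus of $U_\sigma$, the family is the linear system $\PP^k$ after rescaling the $a_m$. Being singular at a given point of the torus of $X$ imposes three independent conditions. So curves with a chosen singular point vary in dimension at most $k-1$, and non-reduced curves have codimension at least two.

We turn to properness. Finitely many charts cover $\PT_T$, so it is of finite type. The valuative criteria need only be checked for discrete valuation rings $R$ whose generic point maps to the dense open $V$, and we may extend $R$ \cite[Tags 0E95 and 0CQM]{Stacks}. Such a point is a Laurent polynomial $f$ with points $q_1,\dots,q_n$ on its zero set. An extension of the map to $\A_T$ is an integral point $t$ of $T$, and has no automorphisms which are generically trivial.

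Suppose the pair extends over the corresponding expansion. By Proposition~\ref{prop:chart}, $f$ is given by a point of $W(R)$, so its tropicalisation is the support of $G(t)$. Each $q_i$ specialises to the interior of the component of the vertex $\mathrm{trop}(q_i)$. By admissibility, $G(t)$ is the $1$-complex on $\mathrm{trop}(f)$ with the fewest vertices that include all $\mathrm{trop}(q_i)$. This determines $t$, and flatness then determines the pair.

Conversely, take this $1$-complex $G$. After a ramified extension of $R$ it is an integral point of $T^\gr$. The coefficients of $f$ give a point of $W(R)$. Construction~\ref{cons:curve} and the closure of the $q_i$ then give an admissible extension. So $\PT^\gr$ is proper. Its stabilisers are affine, hence finite. Lemma~\ref{lem:transfer} gives properness for every model.
\end{proof}

\section{Terminal models}\label{sec:terminal}

We first construct terminal models from the cones $C_G$. We then show that the cones of a terminal model must be as large as possible, and find families where such cones cannot exist.

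\begin{definition}\label{def:terminal}
Morphisms $f_T\colon\PT_T\to M$, one for each model, are \textit{compatible} if the following holds. Whenever a marked family $T''$ refines two models, the two maps $\PT_{T''}\to M$ agree on $\CC$-points. A model $T_0$ is \textit{terminal} if there are compatible morphisms to $M=\PT_{T_0}$ with $f_{T_0}$ the identity.
\end{definition}

\begin{definition}\label{def:merger}
On a surface, $\beta$ \textit{admits a merger} if, for some $G\in\cS(\beta,0)$ and $g\in C_G$, two distinct edges of $G$ map onto the same edge of $g_*G$.
\end{definition}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
A terminal model exists if $D$ is smooth. On a surface, one exists if $n=0$ or if $\beta$ admits no merger.
\end{proposition}

\begin{proof}
In the first two cases every element of $\cS$ is polyhedral, either vacuously or by Lemma~\ref{lem:surface}. On the interior of a cone $\sigma$ of any model, the type and the order of vertices on rays are constant. So the positions of the vertices give an integral linear map $\sigma\to C_G$. Thus every model refines $T^\pol$, and Lemma~\ref{lem:basechange} provides compatible morphisms.

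In the third case, each $G\in\cS$ is a complex $G_0\in\cS(\beta,0)$ with vertices inserted on its edges. Let $C_G$ parametrise a point $g\in C_{G_0}$ together with weakly ordered positions of these vertices on the edges $g(e)$. Pull back the family of Lemma~\ref{lem:pol}, and cut the cone of each edge along the inserted vertices. Each edge of $g_*G_0$ is the image of exactly one edge of $G_0$. The cuts therefore agree on common faces and give a family. For the same reason, the face containing a given point is the cone attached to the fibre over that point. These cones form a model, which every model refines as before.
\end{proof}

\subsection{Obstructions}
A \textit{linear deformation} over a rational cone $\kappa$ is a rational linear map $\kappa\to\Def(G)$ which gives $1$-complexes of the type of $G$ at all points of $\kappa^\circ$. To a boundary point $g$ we attach $g_*G$.

\begin{lemma}\label{lem:onecone}
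Let $T_0$ be terminal. A linear deformation whose interior lies in $\cS$ is induced by a linear map from $\kappa$ to a single cone of $T_0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a cone of $T_0$ with interior in $\cS$, and let $H$ be the $1$-complex at a rational interior point. By injectivity, $\sigma$ embeds linearly in $\Def(H)$. We claim that it has full dimension.

Choose $y$ for $H$ as in Lemma~\ref{lem:moving}, and choose a point $z\in\PT_{T^y}$ on the central fibre over $\sigma^y_H$. Let $H'$ be a rational interior point of $\sigma^y_H$. Over its ray, superimposing tube vertices gives a marked family refining both $T^y$ and $T_0$. The point $z$ lifts to this family by Lemma~\ref{lem:basechange}. By compatibility, $f_{T^y}(z)$ lies over the cone of $T_0$ whose interior contains $H'$. This cone is thus independent of $H'$, so it is $\sigma$. The claim follows.

Now partition $\kappa^\circ$ according to the cone of $T_0$ whose interior contains the $1$-complex, and the resulting identification of types. By the claim, each part is open. As $\kappa^\circ$ is connected, there is only one part.
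\end{proof}

\begin{proposition}\label{prop:merger}
If $X$ is a surface, $\beta$ admits a merger and $n\geq2$, then no model is terminal.
\end{proposition}

\begin{proof}
Let $e_1$ and $e_2$ merge at $g_0\in C_G$. Consider the cone
$$\{(g,p_1,p_2)\mid g\in C_G,\ p_i\in g(e_i)\}.$$
Inserting $p_1$ and $p_2$ as vertices gives a linear deformation. Its interior lies in $\cS(\beta,n)$: pull back a curve, and choose subschemes of lengths $1$ and $n-1$ on the two new components. If a terminal model existed, then by Lemma~\ref{lem:onecone} the type would be constant on the interior of each face. Consider the preimage of the smallest face of $C_G$ containing $g_0$. Its interior has points with $p_1=p_2$ and points with $p_1\ne p_2$, which is a contradiction.
\end{proof}

For the remaining statements we need mergers of a particular shape.

\begin{definition}
Let $\kappa$ be the cone over an interval $0\leq h\leq\varepsilon$. A \textit{merging family} is a marked family over $\kappa$ without tube vertices, together with a family of admissible curves $C$ near the fixed point of $U_\kappa$. It must have bounded edges $e_1$ and $e_2$ with the following properties.
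\begin{enumerate}[(1)]
\item They become the same edge at $h=0$.
\item Their lengths satisfy $\ell_1(h)>\ell_2(h)$ for $h>0$.
\item On the central fibre, the intersection of $C$ with each of their divisors has a reduced point.
\end{enumerate}
We consider pairs with the class of $C$ and with $\chi=\chi(\cO_C)+n$.
\end{definition}

\begin{proposition}\label{prop:onepoint}
Given a merging family, no model is terminal for any $n\geq1$.
\end{proposition}

\begin{proof}
Orient $e_1$ and $e_2$ in the same direction. Insert a vertex $p$ at distance $\theta\in[0,\ell_1(h)]$ from the start of $e_1$. This gives a linear deformation over the cone on the resulting polygon in the $(h,\theta)$-plane. Its interior lies in $\cS$, as we see from the pair $\cO\to\cO_C(nq)$, where $q$ is a smooth point of the curve on the new component.

Suppose $T_0$ is terminal. By Lemma~\ref{lem:onecone}, the polygon maps affinely into one cone of $T_0$. The vertices of the universal family on $e_2$ lie at distances from its start given by affine functions $\theta_j(h,\theta)\in[0,\ell_2(h)]$.

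At $h=0$, the point $p$ is a vertex on the limit of $e_2$. Since cells degenerate to cells, $p$ is the limit of a vertex on $e_2$. There are finitely many $j$, so one of them satisfies $\theta_j(0,\theta)=\theta$ identically. Thus $\theta_j=\theta+\lambda h$. Taking $\theta=0$ gives $\lambda\geq0$. Taking $\theta=\ell_1(h)$ gives $\lambda h\leq\ell_2(h)-\ell_1(h)<0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose we have a merging family and $n\geq2$. Any compatible morphisms to a separated algebraic space $M$ of finite type identify two pairs whose $1$-complexes have different numbers of vertices.
\end{proposition}

\begin{proof}
\textbf{Step 1: fans.} Consider the linear deformation over the four dimensional cone
$$\tilde\kappa=\{(t,p_1,p_2)\mid t\in\kappa,\ p_i\in e_i(t)\}.$$
Each type occurs on finitely many cones of $T^\gr$. So there is a fan $\mathcal F$ subdividing $\tilde\kappa$, whose cones map linearly to cones of $T^\gr$. For each $\tau\in\mathcal F$ meeting $\tilde\kappa^\circ$, choose a rational point $t_\tau\in\tau^\circ$. By Lemma~\ref{lem:moving}, $t_\tau$ is interior to a four dimensional cone $\tau'\subset\tilde\kappa$ which maps linearly to a cone of some $T^y$. Pass to a sublattice on which these finitely many maps are integral, and pull back the marked families to $\mathcal F$ and to each $\tau'$.

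\textbf{Step 2: pairs.} The graph of $p_i$ defines an expansion over $U_{\tilde\kappa}$ with a single vertex. The preimage of $C$ in it is flat over $U_{\tilde\kappa}$, as in Lemma~\ref{lem:basechange}. Its central fibre has a smooth point by condition (3). So it has a section $q_i$ over an \'etale neighbourhood $(U,0)$ of the fixed point.

After base change to $\mathcal F$ or to $\tau'$, these two expansions become open subsets of the full expansion. The pair
$$\cO\longrightarrow\cO_C\big(q_1+(n-1)q_2\big)$$
is admissible there. We obtain morphisms to $M$ from the base changes to $U$ of the toric varieties of $\mathcal F$ and of $\tau'$. Call them $f\colon U_{\mathcal F}\to M$ and $f_\tau$.

\textbf{Step 3: the fibre over $0$.} The morphism $U_{\mathcal F}\to U$ is proper with connected fibres. Its fibre over $0$ is the union of the orbits $O(\tau)$ for the cones $\tau$ above. A point of $O(\tau)$ is the limit of a translate of the one parameter subgroup in direction $t_\tau$. In $U_{\tau'}$ the same arc tends to the fixed point.

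Over the ray through $t_\tau$ the two marked families have a common refinement. On this refinement the two families of pairs along the arc agree. By compatibility, $f$ sends all of $O(\tau)$ to the value of $f_\tau$ at the fixed point. The fibre over $0$ is connected, so $f$ contracts it.

\textbf{Step 4: rigidity.} The image of $U_{\mathcal F}$ in $M\times U$ is proper over $U$, and has one point over $0$. It is therefore finite near $0$, and $f$ contracts every nearby fibre. Some of these fibres lie over the orbit of the face $\{h=0\}$. Such a fibre meets the orbit of every cone of $\mathcal F$ whose interior lies in the interior of this face. It thus contains pairs with $p_1=p_2$ and pairs with $p_1\neq p_2$.
\end{proof}

\subsection{Two merging families}

\begin{lemma}\label{lem:toricfamily}
If $\Delta$ contains three collinear lattice points, there is a merging family of class $\beta$.
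\end{lemma}

\begin{proof}
Take the points to be $m-u$, $m$ and $m+u$, with $u$ primitive. Choose a side of $\Delta$ not parallel to $u$, with inner normal ray $\rho$. Let $m'$ be an end of this side which is not on the line $m+\RR u$. The point $m$ is not on the line spanned by this side, since $m\pm u\in\Delta$. So $m'-m$ is not parallel to the side.

Consider the tropical polynomial with coefficient $0$ at $m\pm u$ and $m'$, coefficient $-h$ at $m$, and coefficient $1$ elsewhere. For $h=0$ its curve has a vertex at the origin, from which an edge of weight two leaves along $u^\perp$. For small $h>0$ this edge splits into two edges of weight one. They start at the points $P_\pm$ defined by
$$\langle u,P_\pm\rangle=\pm h,\qquad\langle m'-m,P_\pm\rangle=-h.$$
The vector $P_+-P_-$ is orthogonal to $m'-m$, and so it is not parallel to $\rho$.

Translate all the curves by a fixed rational vector, so that the edge of weight two crosses $\rho$ close to its initial vertex. The segments from $P_\pm$ to $\rho$ are then edges of the $1$-complex. They coincide at $h=0$ and have different lengths for $h>0$. For small $\varepsilon$, these $1$-complexes lie in one cone of $T^\pol$, which provides the marked family. Construction~\ref{cons:curve}, with any point of $W$, provides the curves. Condition (3) holds because both weights are one.
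\end{proof}

\begin{lemma}\label{lem:sncfamily}
An snc pair with singular boundary has a merging family.
\end{lemma}

\begin{proof}
Suppose $D_1\cap D_2\neq\emptyset$, and let $s_i$ be the equation of $D_i$. Let $S=X$ if $X$ is a surface, and otherwise let $S$ be a general very ample surface. Choose a line bundle $L$ on $S$ with $L$ and $L(-D_1-D_2)$ very ample. Let $u$ and $w$ be general sections of these two bundles.

Let $\kappa=\{0\leq\alpha_2\leq\alpha_1\}$. Subdivide the product of $\kappa$ with the $2$-skeleton of $\Sigma$ along the hyperplanes $x_1+x_2=\alpha_i$. The $1$-skeleta of the fibres form a family without removable vertices. Each fibre consists of the rays of $\Sigma$ and two level sets of $x_1+x_2$. Let $C$ be the closure of
$$(s_1s_2w-\xi^{\alpha_1}u)(s_1s_2w-\xi^{\alpha_2}u)=0$$
in the corresponding modification of $S\times U_\kappa$.

Consider a stratum of the central fibre. After division by a monomial, the $i$th factor restricts to $w$ if $x_1+x_2<\alpha_i$ on its cell, and to $u$ if $x_1+x_2>\alpha_i$. On the level set it restricts to $zw-u$, where $z$ is a torus coordinate on the stratum. The sections $u$ and $w$ have zeros on every component of $D\cap S$, and none at its nodes. So $C$ avoids the strata of two dimensional cells, and meets all other strata properly. Near the fixed point it is therefore a proper flat family of admissible curves.

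Let $e_i$ be the segment $x_1+x_2=\alpha_i$ in the cone spanned by $\rho_1$ and $\rho_2$. It has length $\alpha_i$, and $zw-u$ has simple zeros. Taking $\alpha_1=1$ and $\alpha_2=1-h$ verifies the three conditions.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:terminal} and~\ref{thm:coarse}}
\begin{proof}
Parts (1) and (2) of Theorem~\ref{thm:terminal} are Propositions~\ref{prop:exist} and~\ref{prop:merger}. Part (4) follows from Proposition~\ref{prop:exist}, Lemma~\ref{lem:sncfamily} and Proposition~\ref{prop:onepoint}.

For part (3), suppose $\Delta$ has no three collinear lattice points. Two lattice points which agree modulo $2$ have a lattice midpoint, so $\Delta$ has at most four lattice points. It is then an empty triangle, an empty quadrilateral, or a triangle with primitive sides and one interior point. These are the three listed polygons, and none of them has three collinear lattice points.

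For these polygons, every edge of a tropical curve of degree $\Delta$ has weight one. If $g\in C_G$, then $g_*G$ with the pushed forward weights is balanced and has the same ends as $G$. So it also has degree $\Delta$. A merger would give it an edge of weight at least two. Hence there is no merger, and Proposition~\ref{prop:exist} applies. For every other polygon, apply Lemma~\ref{lem:toricfamily} and Proposition~\ref{prop:onepoint}.

Theorem~\ref{thm:coarse} is Proposition~\ref{prop:rigid}, applied to the families of Lemmas~\ref{lem:toricfamily} and~\ref{lem:sncfamily}.
\end{proof}

\begin{remark}
The bound $n\geq2$ in Theorem~\ref{thm:coarse} is sharp. For $n=1$, let $M$ be the coarse space of the universal curve over the terminal model for $n=0$. In any model, the support curve descends by Lemma~\ref{lem:basechange}, and the cokernel gives a point on it. This defines compatible morphisms to $M$. The stratum containing the image determines the type of the $1$-complex.
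\end{remark}

\end{document}
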